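# Hypercube quantum search: sharp bounds and polynomial-time computation for exponentially many solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

The probability of success of the quantum walk search on the $n$-dimensional hypercube can be computed at a cost polynomial in $n$ and in the number $M$ of solutions. In this paper, we treat every set of at most $2^n/n^4$ solutions. First, we show that the probability of success stays close to a single squared sinusoid at all times. We then bound its frequency and its height through two isoperimetric inequalities. For at most $2^{\alpha n}$ solutions, subcubes are slowed down the most, and the height is asymptotically at least $\sqrt{1-\alpha}/(1+\sqrt{1-\alpha})$. This value is attained when $\alpha\ge(\sqrt5-1)/2$. We also prove a conjecture of Bezerra, Lugão and Portugal for $M=2^{o(n)}$ and disprove it beyond that range. Finally, we compute the curve to accuracy $\varepsilon$ with $\mathcal O(n^2/\varepsilon^2)$ samples and membership tests, independently of $M$, and show that exact computation is NP-hard in this setting.

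## Introduction

A search problem asks for one of $M$ solutions among $N$ candidates, and Grover's algorithm [1] finds one in $\mathcal O(\sqrt{N/M})$ steps. When the candidates are $n$-bit words, natural solution sets such as codes or Hamming balls have exponentially many elements.

The quantum walk version of this search was introduced by Shenvi et al. in [2]. It runs on the hypercube, where $N=2^n$, and finds a unique solution with probability $\frac12-\mathcal O(\frac1n)$. Bezerra et al. analyzed two solutions in [3]. From numerical evidence, they conjectured that for $M$ solutions the asymptotic probability of success is $1/2$ and the optimal number of iterations is

$$t_0=\frac{\pi}{2\sqrt2}\sqrt{\frac NM}.\tag{0.1}$$

Pillin et al. proved in [4] that the search takes place in a subspace of dimension at most $2(n-1)M+2$. They compute its evolution by a numerical scan for eigenvalues on $M\times M$ matrices, so the cost is exponential in $n$ when $M$ is. They leave open how the number and positions of the solutions affect the outcome. Related work includes bounds for a controlled walk on regular graphs [5], modified walks that find a solution on any graph [6], and lower bounds for marked sets on the two-dimensional torus in terms of their capacitance [7].

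We use the walk of [2, 3, 4]. Let $A\subset\{0,1\}^n$ be the set of solutions. One iteration is $Q=SCO$, the product of the shift, the Grover coin and the oracle, and $|\psi_t\rangle$ is the state reached after $t$ iterations from the uniform state. Let $\Pi_A$ be the projector onto the positions in $A$, and $|s\rangle$ the uniform superposition over these positions and all directions. We study

$$p_t=\|\Pi_A\psi_t\|^2,\qquad q_t=|\langle s|\psi_t\rangle|^2.\tag{0.2}$$

The first is the probability of measuring a solution. The second, which can be much smaller, is the quantity computed in [4].

Write $\delta=M/N=2^{-\beta n}$. Throughout, we assume $n\ge16$ and $1\le M\le N/n^4$. With more solutions, $n^4$ random guesses suffice on average. We obtain the following results for every such set $A$.

- There are numbers $\theta$, $p_*$ and $q_*$ such that, for all $t\ge0$,
$$\Big|\sqrt{p_t}-\sqrt{p_*}\,|\sin t\theta|\Big|\le4\sqrt{\delta/\beta},\tag{0.3}$$
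and likewise for $q_t$ and $q_*$. We call $t_*=\pi/(2\theta)$ the optimal number of iterations (Sect. 2).
- Both $(t_0/t_*)^2$ and $2q_*$ lie in the interval
$$\big[\,\beta-\mathcal O((\beta n)^{-1/2}),\ 1+\mathcal O(\delta)\,\big],\tag{0.4}$$
and subcubes attain its lower end (Sect. 3).
- The height of the curve satisfies
$$\frac{\sqrt\beta}{1+\sqrt\beta}-\mathcal O(n^{-1/12})\le p_*\le\frac12+\mathcal O(\delta).\tag{0.5}$$
The lower bound is asymptotically attained for each fixed $\beta\le(3-\sqrt5)/2$ (Sects. 4 and 6.3).
- The conjecture of [3] holds for all sets of size $M=M(n)$ if and only if $M=2^{o(n)}$ (Sects. 3.1 and 6.2).
- Suppose we are given $M$, a membership test and a uniform sampler for $A$, and let $\sqrt{n\delta}\le\varepsilon\le1$. Then $\mathcal O(n^2/\varepsilon^2)$ calls give, with probability at least $2/3$, all $p_t$ and $q_t$ with error $\mathcal O(\varepsilon(1+t/t_*))$. Exact values can be computed from a list of the solutions, but are NP-hard to obtain for a linear code given by a basis (Sects. 5 and 6.1).

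Table 1 collects the resulting limits.

**Table 1** Limits as $n\to\infty$, for fixed $0<\alpha<1$ and $0<\rho<1/2$

| Solutions | $(t_0/t_*)^2$ and $2q_*$ | $p_*$ |
|---|---|---|
| Any set with $M=2^{o(n)}$ | $1$ | $1/2$ |
| Any set with $M\le2^{\alpha n}$ | $\ge1-\alpha$ | $\ge\frac{\sqrt{1-\alpha}}{1+\sqrt{1-\alpha}}$ |
| Subcube of dimension $\lfloor\alpha n\rfloor$ | $1-\alpha$ | $1/2$ |
| Thinned subcube, $\alpha\ge\frac{\sqrt5-1}2$ | $\sqrt{1-\alpha}$ | $\frac{\sqrt{1-\alpha}}{1+\sqrt{1-\alpha}}$ |
| Ball of radius $\lfloor\rho n\rfloor$ | $\frac{(1-2\rho)^2}{1-\rho}$ | $\frac{1-2\rho}{2(1-\rho)}$ |

## 1 Notations and mathematical background

### 1.1 Notations

- $\mathbb E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the uniform probability measure. A state is a function $\psi(x,d)$ of a position and a direction, scaled so that $\psi_0=1$. A function of $x$ alone is also viewed as a state.
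- $\bar A$ is the complement of $A$, and $1_A$ is its own indicator function, equal to 1 on $A$. Thus $s=1_A/\sqrt\delta$.
- For $v=(v_1,\dots,v_n)$, we write $|v|_2=(\frac1n\sum_dv_d^2)^{1/2}$.
- $\tau_d$ flips bit $d$ of the argument of a function, and $P=\frac1n\sum_d\tau_d$ is the classical walk. It multiplies the Fourier component $f^{=w}$ of Hamming weight $w$ by $1-2w/n$.
- $\mathcal D(f)=\langle f,(I-P)f\rangle=\frac1{2n}\sum_d\|f-\tau_df\|^2$.
- $\kappa=\langle1_A,P1_A\rangle/\delta$ is the mean fraction of neighbors of a solution that are solutions.
- Constants in $\mathcal O$ are absolute, except where a parameter is declared fixed.

### 1.2 Functions with small support

The hypercontractive inequality [8, Ch. 9] gives $\sum_{w\le k}\|f^{=w}\|^2\le(p-1)^{-k}\|f\|_p^2$ for $1<p\le2$. With $p=8/7$ and Hölder's inequality, any $f$ supported on $A$ satisfies

$$\sum_{w\le k}\|f^{=w}\|^2\le7^k\delta^{3/4}\|f\|^2.\tag{1.1}$$

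Let $H$ be the binary entropy, in bits. Samorodnitsky proved in [9, Theorem 1.4] that if $|W|\le2^{nH(r)}$ with $r\le1/2$, then the operator $P_W=1_WP1_W$ satisfies

$$\|P_W\|\le2\sqrt{r(1-r)}.\tag{1.2}$$

### 1.3 The binary entropy

Let $b=1-2\nu$. We have $1-H(\nu)=\sum_{k\ge1}b^{2k}/(2k(2k-1)\ln2)$. The coefficients sum to 1 and the first is below $3/4$, so $1-H(\nu)\le\frac34b^2+\frac14b^4$. Therefore

$$1-H(\nu)\le b^2,\qquad H(\nu)\ge\nu(1-\nu)(4+b^2).\tag{1.3}$$

### 1.4 The continuous-time walk

The operator $P_T=\exp(-T(I-P))$ flips each bit independently with probability $(1-\exp(-2T/n))/2\le T/n$. It commutes with every $\tau_d$. Let $\nabla F=(\tau_iF-F)_i$. The derivative of $P_u[(P_{T-u}F)^2]$ in $u$ is $P_u|\nabla P_{T-u}F|_2^2$, which is at least $|\nabla P_TF|_2^2$ by Jensen's inequality. Integration over $[0,T]$ gives the standard pointwise bound

$$|\nabla P_TF|_2^2\le\frac1TP_T(F^2).\tag{1.4}$$

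## 2 Operators and their eigenspaces

In this section, we reduce the search to one eigenvector of a classical operator. The correspondence between the two spectra is due to Szegedy [10], and is worked out for this walk in [5]. Keeping two eigenvectors of $Q$ is also the method of [2, 3]. What we add is an error bound valid for every $A$.

### 2.1 The absorbing walk

Let $K=1_{\bar A}P1_{\bar A}$, and let $1-\lambda=\cos\theta$ be its largest eigenvalue, with $0<\theta\le\pi/2$. Choose an associated unit eigenvector $\phi\ge0$, which vanishes on $A$. Define $a=\mathbb E\phi$ and $e=1_AP\phi\ge0$. We have

$$(I-P)\phi=\lambda\phi-e,\qquad\mathcal D(\phi)=\lambda,\qquad\mathbb Ee=\lambda a.\tag{2.1}$$

The edges between $A$ and $\bar A$ contribute $\mathbb E[1_AP(\phi^2)]$ to $\mathcal D(\phi)$, so

$$\|e\|^2\le\mathbb E[1_AP(\phi^2)]\le\lambda.\tag{2.2}$$

Since $\lambda$ is the minimum of $\mathcal D(f)/\|f\|^2$ over functions vanishing on $A$, the choice $f=1_{\bar A}$ gives

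$$\lambda\le\frac{(1-\kappa)\delta}{1-\delta}.\tag{2.3}$$

Next, we bound the variance $1-a^2=\sum_{w\ge1}\|\phi^{=w}\|^2$. Let $k=\beta n/12$. The weights $w>k$ contribute at most $n\lambda/(2k)=6\lambda/\beta$. For $1\le w\le k$, Eq. (2.1) gives $(2w/n-\lambda)\phi^{=w}=-e^{=w}$, where $2w/n-\lambda\ge1/n$. By Eqs. (1.1) and (2.2), and since $7^k\le\delta^{-1/4}$, these weights contribute at most $n^2\delta^{1/2}\lambda\le\lambda$. Also, $a^2=\langle1_{\bar A},\phi\rangle^2\le1-\delta$. Hence

$$\delta\le1-a^2\le\frac{7\lambda}\beta.\tag{2.4}$$

Finally, $P\phi\ge(1-\lambda)\phi$ implies $\phi\le\exp(\lambda T)P_T\phi$. For $T=n\ln n$, every transition probability of $P_T$ is at most $(1+n^{-2})^n/N$, so

$$0\le\phi\le2a\le2.\tag{2.5}$$

### 2.2 The search operator

The shift is $(S\psi)(\cdot,d)=\tau_d\psi(\cdot,d)$. The operator $CO$ is the Grover diffusion at a non-solution and $-I$ at a solution. With $\bar\psi(x)=\frac1n\sum_d\psi(x,d)$, this reads

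$$Q\psi=S(2\cdot1_{\bar A}\bar\psi-\psi).\tag{2.6}$$

Therefore $Q\phi=S\phi$ and $QS\phi=2\cos\theta\,S\phi-\phi$. By induction,

$$Q^t\phi=\frac{\sin(t\theta)\,S\phi-\sin((t-1)\theta)\,\phi}{\sin\theta}.\tag{2.7}$$

Since $\phi$ vanishes on $A$, we get $\|1_AQ^t\phi\|^2=p_*\sin^2t\theta$ and $\langle s,Q^t\phi\rangle^2=q_*\sin^2t\theta$, where

$$q_*=\frac{a^2\lambda}{(2-\lambda)\delta}\ \le\ p_*=\frac{\mathbb E[1_AP(\phi^2)]}{\lambda(2-\lambda)}\ \le\ \frac1{2-\lambda}.\tag{2.8}$$

As $Q$ is unitary, Eqs. (2.3) and (2.4) give

$$\|\psi_t-Q^t\phi\|^2=2(1-a)\le\frac{14\lambda}\beta\le\frac{16\delta}\beta.\tag{2.9}$$

This proves Eq. (0.3), and Eq. (2.8) gives the upper bound in Eq. (0.5). By Eq. (2.4), $q_*=\Omega(\beta)$, so the error in Eq. (0.3) is $\mathcal O(\sqrt{q_*}/n)$. Thus $p_*$ and $q_*$ are the suprema of $p_t$ and $q_t$ up to a factor $1+\mathcal O(1/n)$, and they are first approached at $t\sim t_*$. Note also that

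$$(t_0/t_*)^2=\frac{\theta^2}{2\delta}=\frac\lambda\delta\,(1+\mathcal O(\delta)).\tag{2.10}$$

## 3 The optimal number of iterations

In this section, we bound $\lambda/\delta$ from below in two ways. Both use

$$f=\max(0,1-\phi/c),\qquad c=a-1/n=1-\mathcal O(1/n).\tag{3.1}$$

This function takes values in $[0,1]$ and equals 1 on $A$. Let $W$ be its support. From Eq. (2.4), Chebyshev's inequality and $\beta n\ge16$, we have

$$\mathcal D(f)\le\frac\lambda{c^2},\qquad\|f\|^2\le\frac{1-a^2}{c^2}=\mathcal O(\delta/\beta),\qquad|W|\le n^2(1-a^2)N\le n^3M.\tag{3.2}$$

### 3.1 Subexponentially many solutions

Define $r\in[1/n,1/2)$ by $2^{nH(r)}=n^3M$. By Eq. (1.2), every eigenvalue $x$ of $P_W$ satisfies $1/(1-x)\le(1+x)/(1-2r)^2$. The Cauchy–Schwarz inequality gives

$$\delta^2=\langle1_A,f\rangle^2\le\langle1_A,(I-P_W)^{-1}1_A\rangle\,\mathcal D(f)\le\frac{(1+\kappa)\delta}{(1-2r)^2}\cdot\frac\lambda{c^2},\tag{3.3}$$

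so $\lambda/\delta\ge c^2(1-2r)^2(1-\kappa)$. Applied to the edges leaving $A$, the same inequality gives $(\mathbb Ee)^2\le(1-\kappa)\delta\,\mathbb E[1_AP(\phi^2)]$. Hence $2p_*\ge a^2c^2(1-2r)^2$. With Eqs. (2.3) and (2.8), we obtain

$$\frac\lambda\delta=1-\kappa+\mathcal O(r),\qquad p_*=\frac12+\mathcal O(r).\tag{3.4}$$

If $M=2^{o(n)}$, then $r\to0$, and $\kappa\le2\sqrt r$ by Eq. (1.2). Therefore $t_*\sim t_0$ and $p_*\to1/2$ for all positions of the solutions, as conjectured in [3]. If $M\le n^k$ with $k$ fixed, then $r=\mathcal O(1/n)$, which is the rate obtained in [2] for one solution.

### 3.2 General case

We now extend Harper's edge-isoperimetric inequality to functions $f:\{0,1\}^n\to[0,1]$ equal to 1 on $A$, by adding a correction term to its usual entropy proof. A different extension, for functions supported on $A$, can be found in [11].

Fix a direction $d$ and the first $d-1$ bits. For $i\in\{0,1\}$, let $f_i$ be the restriction of $f$ to the subcube with these bits and $x_d=i$, viewed as a function of the remaining bits. Let $z_i$ and $y_i$ be the means of $1_A$ and $1_{\bar A}f^2$ on that subcube. Put $z=z_0+z_1$, $y=y_0+y_1$ and

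$$\xi=\frac{|z_0-z_1|}{\sqrt z},\qquad\Gamma=\sqrt{yz}-\sqrt{y_0z_0}-\sqrt{y_1z_1}\ge0,\tag{3.5}$$

with $\xi=0$ if $z=0$. Suppose $z>0$ and, by symmetry, $z_0\ge z_1$. We discard the arguments at which the subcube $x_d=1$ has a solution. They have measure $z_1$ and $f_0\le1$, so the triangle inequality gives

$$\|f_0-f_1\|\ge\sqrt{y_0+z_0-z_1}-\sqrt{y_1}.\tag{3.6}$$

By Cauchy–Schwarz, $\sqrt{z_0}\sqrt{y_0+z_0-z_1}\ge\sqrt{y_0z_1}+z_0-z_1$. Therefore

$$z_0-z_1\le\sqrt{z_0}\,\|f_0-f_1\|+\big(\sqrt{y_1z_0}-\sqrt{y_0z_1}\big).\tag{3.7}$$

The square of the last term is $yz-(\sqrt{y_0z_0}+\sqrt{y_1z_1})^2\le2\Gamma\sqrt{yz}$. We multiply Eq. (3.7) by $(z_0-z_1)/z\le1$ and use $2\xi\|f_0-f_1\|\le\xi^2+\|f_0-f_1\|^2$ to get

$$\tfrac12\xi^2\le\tfrac12\|f_0-f_1\|^2+\big(2\Gamma\sqrt{yz}\big)^{1/2}.\tag{3.8}$$

This also holds when $z=0$. We average it over the fixed bits and sum over $d$.

On the left, the chain rule for the entropy of a uniform solution and Eq. (1.3) give

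$$\beta n\delta=\sum_d\mathbb E\Big[\frac z2\big(1-H(z_1/z)\big)\Big]\le\sum_d\tfrac12\mathbb E\xi^2.\tag{3.9}$$

On the right, the first terms sum to $n\mathcal D(f)$. For the second terms, let $g_d=\mathbb E\sqrt{Y_dZ_d}$, where $Y_d$ and $Z_d$ are the conditional means of $1_{\bar A}f^2$ and $1_A$ given the first $d$ bits. At step $d$ we have $\mathbb E\Gamma=2(g_{d-1}-g_d)$ and $\mathbb E\sqrt{yz}=2g_{d-1}\le2g_0$. By Cauchy–Schwarz, the second terms sum to at most $\sqrt{8n}\,g_0$, where $g_0=\sqrt\delta\,\|1_{\bar A}f\|$. We have shown that

$$\beta\delta\le\mathcal D(f)+\sqrt{8\delta/n}\;\|1_{\bar A}f\|.\tag{3.10}$$

For the function of Eq. (3.1), the bounds (3.2) turn this into

$$\frac\lambda\delta\ge\beta-\mathcal O\big((\beta n)^{-1/2}\big).\tag{3.11}$$

Together with Eqs. (2.3), (2.8) and (2.10), this proves Eq. (0.4). A subcube has $\kappa=1-\beta$, so Eq. (2.3) shows that it attains the bound.

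## 4 Lower bound for the probability of success

In this section, we prove the lower bound in Eq. (0.5). We first establish an isoperimetric inequality in which the variation along each edge may be shared freely between its endpoints. We then apply it to a smoothed version of $e$.

### 4.1 An isoperimetric inequality

Inequalities of this type originate with Talagrand [12], and the freedom to assign edges to endpoints appears in Khot et al. [13]. The sharp inequality for sets was obtained by Durcik et al. [14]. We need a version for functions that has both this freedom and the sharp leading constant, and we derive it by Bobkov's two-point method [15].

Let $B(y)=y\sqrt{10-\log_2y}$ on $[0,2]$, with $B(0)=0$. We start by proving

$$B\Big(\frac{y_0+y_1}2\Big)^2\le\Big(\frac{B(y_0)+B(y_1)}2\Big)^2+\Big(\frac{y_1-y_0}2\Big)^2.\tag{4.1}$$

By symmetry and continuity, assume $0<y_0\le y_1$. Put $\nu=y_0/(y_0+y_1)$, $b=1-2\nu$, $\ell_i=10-\log_2y_i\ge9$ and $\omega=\sqrt{\ell_0}-\sqrt{\ell_1}$. With $\ell=10-\log_2\frac{y_0+y_1}2$, we have

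$$\big(\nu\sqrt{\ell_0}+(1-\nu)\sqrt{\ell_1}\big)^2=\ell-1+H(\nu)-\nu(1-\nu)\omega^2.\tag{4.2}$$

After division by $(y_0+y_1)^2/4$, Eq. (4.1) is therefore equivalent to

$$H(\nu)\ge\nu(1-\nu)(4+\omega^2).\tag{4.3}$$

Let $v=\log_2\frac{1-\nu}\nu=\ell_0-\ell_1\ge\omega^2+6\omega$. There are two cases.

- If $\omega\ge1/2$, then $4+\omega^2\le v+1\le\frac{-\log_2\nu}{1-\nu}+\frac{-\log_2(1-\nu)}\nu$, which is Eq. (4.3).
- If $\omega<1/2$, then $\omega\le b$. This is clear for $b\ge1/2$, and otherwise $6\omega\le v=\log_2\frac{1+b}{1-b}\le4b$. Equation (4.3) then follows from Eq. (1.3).

Now let $z:\{0,1\}^n\to[0,2]$, and let $m_1,\dots,m_n\ge0$ be functions such that

$$|z-\tau_dz|\le m_d+\tau_dm_d\quad\text{for all }d.\tag{4.4}$$

Denote by a tilde the average over the last bit. The functions $\tilde z,\tilde m_1,\dots,\tilde m_{n-1}$ satisfy Eq. (4.4) in dimension $n-1$, and $\tilde m_n\ge|z-\tau_nz|/2$. By convexity of the Euclidean norm and Eq. (4.1), the average over the last bit of $(B(z)^2+\sum_{d\le n}m_d^2)^{1/2}$ is at least $(B(\tilde z)^2+\sum_{d<n}\tilde m_d^2)^{1/2}$. After $n$ such steps, we obtain

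$$B(\mathbb Ez)\le\mathbb E\Big(B(z)^2+\sum_dm_d^2\Big)^{1/2}\le\mathbb EB(z)+\sqrt n\,\mathbb E|m|_2.\tag{4.5}$$

### 4.2 Choice of the functions

Define $\sigma=P(\phi^2)/(2e)$ where $e>0$, and $\sigma=0$ elsewhere. By Eq. (2.5), $0\le\sigma\le a$. Where $e>0$, expanding the square gives

$$\frac1n\sum_d(\tau_d\phi-\sigma)^2=\sigma^2.\tag{4.6}$$

By Eqs. (2.2) and (2.8), we also have

$$\mathbb E[e\sigma]=\tfrac12\mathbb E[1_AP(\phi^2)]\le\lambda\min(p_*,1/2).\tag{4.7}$$

Let $h=a-\phi$ and $T=\sqrt n$, and define

$$z=P_T[e(a-\sigma)],\qquad v_d=P_T[e(\tau_d\phi-\sigma)],\qquad w_d=P_T[e\,\tau_dh-h\,\tau_de].\tag{4.8}$$

Then $0\le z\le2$ and $z-v_d=P_T[e\,\tau_dh]$. Applying $I-\tau_d$ gives $z-\tau_dz=v_d-\tau_dv_d+w_d$. Since $\tau_dw_d=-w_d$, Eq. (4.4) holds with $m_d=|v_d|+|w_d|/2$. By Jensen's inequality and Eqs. (4.6) and (4.7),

$$\mathbb E|v|_2\le\mathbb E[e\sigma]\le\lambda p_*.\tag{4.9}$$

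The smoothing by $P_T$ serves to make $w$ negligible. From $e=\lambda\phi+(I-P)h$, we get

$$e\,\tau_dh-h\,\tau_de=\lambda a(\phi-\tau_d\phi)+j_d,\qquad j_d=h\,P\tau_dh-(\tau_dh)\,Ph.\tag{4.10}$$

The first term contributes at most $\lambda\sqrt{2\lambda}$ to $\mathbb E|w|_2$. For the second, choose $F=(F_d)$ with $|F|_2\le1$ pointwise and $\mathbb E|P_Tj|_2=\frac1n\sum_d\langle F_d,P_Tj_d\rangle$. With $\Phi_d=P_TF_d$, a change of variable gives

$$\mathbb E|P_Tj|_2=\frac1{n^2}\sum_{d,i}\mathbb E\big[h\,(\Phi_d-\tau_i\Phi_d)\,\tau_i\tau_dh\big].\tag{4.11}$$

By Eq. (1.4), $n^{-2}\sum_{d,i}(\Phi_d-\tau_i\Phi_d)^2\le1/T$ pointwise. The Cauchy–Schwarz inequality thus bounds Eq. (4.11) by $\|h\|^2/\sqrt T$. Since $\|h\|^2=1-a^2$, Eq. (2.4) gives

$$\mathbb E|w|_2=\mathcal O\big(\lambda\beta^{-1}n^{-1/4}\big).\tag{4.12}$$

### 4.3 The resulting bound

Let $\bar z=\mathbb Ez=\lambda a^2-\mathbb E[e\sigma]$. By Eq. (4.7), we have $\lambda/3\le\bar z\le2\delta$ and $\bar z\ge\lambda(a^2-p_*)$. Hence

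$$B(\bar z)\ge\lambda(a^2-p_*)\sqrt{\beta n}.\tag{4.13}$$

Let $X$ be a random word with distribution $z/(N\bar z)$. It is obtained from a random element of $A$ by flipping each bit with probability at most $T/n$. Its entropy is therefore at most $\log_2M+nH(T/n)$, so the mean of $-\log_2z(X)$ is at most $\log_2(\delta/\bar z)+nH(T/n)$. As $\delta/\bar z=\mathcal O(n)$ by Eq. (2.4), Jensen's inequality gives

$$\mathbb EB(z)\le\bar z\sqrt{10+\log_2(\delta/\bar z)+nH(T/n)}=\mathcal O\big(\lambda n^{1/4}\sqrt{\log n}\big).\tag{4.14}$$

We insert Eqs. (4.9) and (4.12)–(4.14) into Eq. (4.5) and divide by $\lambda\sqrt n$:

$$(1-p_*)\sqrt\beta\le p_*+\mathcal O\big(n^{-1/4}(\sqrt{\log n}+\beta^{-1})\big).\tag{4.15}$$

If $\beta\ge n^{-1/6}$, the error is $\mathcal O(n^{-1/12})$ and the lower bound in Eq. (0.5) follows. Otherwise $\sqrt\beta<n^{-1/12}$, and that bound holds trivially.

## 5 Computation of the probability of success

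### 5.1 Escape probabilities

We now express $\lambda$ and $p_*$ through short classical walks. Let $Y$ be a uniform neighbor of a uniform solution. For any $f$, we have $\mathbb Ef(Y)=\mathbb E[1_APf]/\delta$, and so $\mathbb Ef(Y)^2\le\|f\|^2/\delta$. In particular,

$$\mathbb E\phi(Y)=\frac{a\lambda}\delta,\qquad\mathbb E\phi(Y)^2=(2-\lambda)\,p_*\frac\lambda\delta\le2.\tag{5.1}$$

Let $\phi_L=(\frac{I+K}2)^L1_{\bar A}$. Its value at $x$ is the probability that the lazy walk $(I+P)/2$ started at $x$ avoids $A$ at times $0,\dots,L$. By interlacing, all eigenvalues of $(I+K)/2$ except the largest lie in $[0,1-1/n]$. Therefore

$$\|\phi_L-a(1-\lambda/2)^L\phi\|\le\exp(-L/n)\sqrt{1-a^2}.\tag{5.2}$$

For $\sqrt{n\delta}\le\varepsilon\le1$, take $L=\lceil n\ln(n^2/\varepsilon)\rceil$. Since $n^2/\varepsilon\le1/\delta$, we have $L=\mathcal O(\beta n^2)$. By Eqs. (2.4), (5.1) and (5.2), the root mean square of $\phi_L(Y)-\phi(Y)$ is

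$$\mathcal O\big(\varepsilon n^{-2}\beta^{-1/2}+\delta/\beta+L\delta\big)=\mathcal O(\beta\varepsilon/\sqrt n),\tag{5.3}$$

where we used $\beta\ge1/n$ and $n^2\delta\le\sqrt\delta\le\varepsilon/\sqrt n$. Define $\mu_1=\mathbb E\phi_L(Y)$ and $\mu_2=\mathbb E\phi_L(Y)^2$. Since $\lambda/\delta\ge\beta/7$, we obtain

$$\mu_1=\frac\lambda\delta\big(1+\mathcal O(\varepsilon/\sqrt n)\big),\qquad\frac{\mu_2}{2\mu_1}=p_*+\mathcal O(\varepsilon/\sqrt n).\tag{5.4}$$

### 5.2 Exact values from a list of solutions

When the solutions are listed, the dimension reduction of [4] can be carried out without searching for eigenvalues. By Eq. (2.6) and induction, $\psi_t=(-1)^t+Sf_t-f_{t-1}$, where $f_{-1}=f_0=0$ and

$$f_{t+1}=2\cdot1_{\bar A}\big(Pf_t+(-1)^t\big)-f_{t-1}.\tag{5.5}$$

For $x\in A$, let $\chi_{x,k}$ be the indicator of the sphere of radius $k$ around $x$. We have $\sum_k\chi_{x,k}=1$ and

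$$nP\chi_{x,k}=(k+1)\chi_{x,k+1}+(n-k+1)\chi_{x,k-1},\qquad1_{\bar A}f=f-\sum_{x\in A}f(x)\chi_{x,0}.\tag{5.6}$$

On the coefficients of the $\chi_{x,k}$, Eq. (5.5) is thus a linear recurrence with a rational matrix of size $2(n+1)M+1$. Repeated squaring, followed by evaluation of $\psi_t$ on $A$, gives both $p_t$ and $q_t$ exactly in $\mathcal O((nM)^3\log(t+2))$ arithmetic operations. The bit cost is polynomial in $n$, $M$ and $t$.

### 5.3 Hardness of exact values

Let $A$ be a linear code of dimension $k\ge1$ given by a basis. Then $M=2^k$ is known, and sampling and membership are easy. Vardy proved in [16] that computing the minimum distance $\Delta$ of such a code is NP-hard. We repeat each coordinate $2k+50$ times and append a zero coordinate if needed, so that $n$ is odd, $M\le N/n^4$ and $2^\Delta>2\Delta M$.

Let $Q_0$ be the operator for the single solution 0. The number $c_t=(Q_0^t1)(0,d)$ does not depend on $d$ and is computed by Sect. 5.2. Since $nQ_0$ is an integer matrix congruent to $S$ modulo 2, the integer $n^tc_t$ is odd. Equation (2.6) gives

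$$\psi_t=Q_0^t1-2\sum_{i<t}Q_0^{t-1-i}S\big(1_{A\setminus\{0\}}\bar\psi_i\big).\tag{5.7}$$

Each iteration moves amplitude along one edge, so $\psi_t(0,d)=c_t$ for $t<\Delta$. For $t=\Delta$, only the term $i=0$ reaches the origin. It does so along shortest paths, with a factor $2/n$ at each intermediate vertex. If $M_d$ counts the codewords of weight $\Delta$ whose bit $d$ is 1, then

$$\psi_\Delta(0,d)=c_\Delta-\eta M_d,\qquad\eta=2(2/n)^{\Delta-1}(\Delta-1)!.\tag{5.8}$$

By invariance under translation by codewords, $p_t/\delta=\frac1n\sum_d\psi_t(0,d)^2$ and $q_t/\delta=\bar\psi_t(0)^2$. Both equal $c_t^2$ for $t<\Delta$. Equality at $t=\Delta$ would require, respectively,

$$\eta\sum_dM_d^2=2c_\Delta\sum_dM_d\qquad\text{or}\qquad\eta\sum_dM_d=2nc_\Delta.\tag{5.9}$$

The left sides have 2-adic valuation at least $\Delta$. The right sides have valuation at most $\log_2(2\Delta M)<\Delta$. Thus $\Delta\le n$ is the first time at which $p_t$, or $q_t$, differs from $\delta c_t^2$. Computing either exactly is therefore NP-hard under Turing reductions.

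## 6 Procedure and examples

### 6.1 Procedure

Equation (5.4) leads to the following procedure.

1. Set $L=\lceil n\ln(n^2/\varepsilon)\rceil$ and $k=\lceil200/(\beta\varepsilon^2)\rceil$.
2. Draw a solution and flip one random bit. From the resulting word, run two independent lazy walks of $L$ steps. Repeat this trial $k$ times.
3. Let $\hat\mu_1$ be the fraction of trials in which the first walk avoids $A$, and $\hat\mu_2$ the fraction in which both do.
4. With $\hat\theta=\sqrt{2\delta\hat\mu_1}$, output $\frac{\hat\mu_2}{2\hat\mu_1}\sin^2t\hat\theta$ for $p_t$ and $\frac{\hat\mu_1}2\sin^2t\hat\theta$ for $q_t$.

Each $\hat\mu_i$ has mean $\mu_i$ and variance at most $\mu_1/k$, and $\mu_1\ge\beta/8$ for large $n$. By Chebyshev's inequality, both errors are at most $\varepsilon\mu_1/2$ with probability at least $2/3$. In that case, Eq. (5.4) shows that $\hat\theta$ has relative error $\mathcal O(\varepsilon)$ and that both heights have absolute error $\mathcal O(\varepsilon)$.

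By Eq. (0.3), the outputs then have error $\mathcal O(\varepsilon(1+t/t_*))$ for all $t$ at once. The cost is $k$ samples and $2k(L+1)=\mathcal O(n^2/\varepsilon^2)$ membership tests.

In the examples below, we evaluate Eq. (5.4) analytically with $\varepsilon=1$, that is $L=\lceil2n\ln n\rceil$.

### 6.2 Hamming balls

Fix $0<\rho<1/2$, and let $A$ be the ball of radius $R=\lfloor\rho n\rfloor$ around 0, a configuration suggested in [4]. Put $\gamma=\rho/(1-\rho)$.

Outside $A$, each move lowers the Hamming weight with probability at least $\rho$. By comparison with the biased walk on the integers, a walk started at weight $R+j$, with $j$ fixed, meets $A$ within $L$ steps with probability at least $\gamma^j-o(1)$.

Conversely, let $\rho<\rho'<1/2$ and $\gamma'=\rho'/(1-\rho')$. The function $F(x)=(\gamma')^{\min(|x|,\lfloor\rho'n\rfloor)-R}$ satisfies $PF\le F+\exp(-\Omega(n))$ outside $A$. By optional stopping, the same probability is at most $(\gamma')^j+o(1)$. Letting $\rho'\to\rho$, we get $\phi_L\to1-\gamma$ at weight $R+1$.

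The outer sphere holds a fraction $1-\gamma+o(1)$ of the ball, so $Y\notin A$ with probability $(1-\gamma)(1-\rho)+o(1)$. Therefore

$$\frac\lambda\delta\to\frac{(1-2\rho)^2}{1-\rho},\qquad p_*\to\frac{1-2\rho}{2(1-\rho)}.\tag{6.1}$$

Now suppose $M\ge2^{\alpha n}$ along a subsequence, with $\alpha>0$ fixed, and choose $\rho$ with $H(\rho)<\alpha$. For large $n$, the $M$ words of lowest weight lie between two balls of radii $R\ge\rho n$ and $R+1$. Then $Y$ has weight at most $R+2$, and the comparison above gives

$$2q_*\le2p_*\le1-\gamma^2+o(1).\tag{6.2}$$

Both assertions of the conjecture of [3] fail for these sets, so the range $M=2^{o(n)}$ of Sect. 3.1 is exact. If $\beta\to0$, every $\rho<1/2$ is allowed, and $p_*\to0$.

### 6.3 Thinned subcubes

Fix $0<\alpha<1$, put $b=1-\alpha$ and $m=\lfloor\alpha n\rfloor$, and consider the subcube $\{0,1\}^m\times\{0\}^{n-m}$.

A walk that leaves this subcube rarely returns. Indeed, if $k$ is the distance to the subcube, then $F=n^{-\min(k,4)/2}$ satisfies $PF\le F+4n^{-5/2}$ for $k\ge1$ and large $n$. The probability of returning within $L$ steps is thus at most $n^{-1/2}+4Ln^{-5/2}=o(1)$. If $A$ is the whole subcube, it follows that $\mu_1,\mu_2\to b$. Hence $p_*\to1/2$, although $q_*\to b/2$.

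We now keep only part of the subcube. Fix $0<\rho\le1$ and let $j=\lfloor\frac12\log_2n\rfloor$. Choose a linear map $\Lambda:\mathbb F_2^m\to\mathbb F_2^j$ that distributes the $m$ basis vectors as evenly as possible among its $2^j$ values, and a set $J\subseteq\mathbb F_2^j$ of size $\lceil\rho2^j\rceil$. Let $A$ consist of the words $x$ of even weight in the subcube with $\Lambda x\in J$. Then $M\le2^{\alpha n}$, and every odd word of the subcube has $(\rho+o(1))m$ neighbors in $A$.

Each move leaves the subcube with probability $b+o(1)$. Inside it, $\phi_L$ is therefore, up to $o(1)$, the probability of leaving before meeting $A$. The equations for this probability are a contraction of ratio $m/n\le\alpha$ in the maximum norm. So $\phi_L$ converges uniformly to $u_1$ on the odd words and to $u_0$ on the even non-solutions, where

$$u_1=b+\alpha(1-\rho)u_0,\qquad u_0=b+\alpha u_1.\tag{6.3}$$

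As $\rho$ runs over $(0,1]$, $u_1$ takes every value in $[b,1)$. We can choose $u_1=\sqrt b/(1+\sqrt b)$ exactly when $b+\sqrt b\le1$, that is when $\alpha\ge(\sqrt5-1)/2$. Then

$$\mu_1\to b+\alpha u_1=\sqrt b,\qquad\mu_2\to b+\alpha u_1^2=\frac{2b}{1+\sqrt b},\tag{6.4}$$

so $p_*\to\sqrt b/(1+\sqrt b)$. With Eqs. (0.3)–(0.5), the two examples give the exact worst cases:

$$\lim_{n\to\infty}\ \min_{1\le|A|\le2^{\alpha n}}\ \sup_tq_t=\frac{1-\alpha}2\qquad(0<\alpha<1),\tag{6.5}$$

$$\lim_{n\to\infty}\ \min_{1\le|A|\le2^{\alpha n}}\ \sup_tp_t=\frac{\sqrt{1-\alpha}}{1+\sqrt{1-\alpha}}\qquad\Big(\frac{\sqrt5-1}2\le\alpha<1\Big).\tag{6.6}$$

## Conclusion

The hypercube search is governed by one frequency and one height, and both can be estimated at a cost independent of the number of solutions. The positions of the solutions have no asymptotic effect as long as $M=2^{o(n)}$. For $M\le2^{\alpha n}$ with $\alpha<1$, they change only constants: the unmodified walk succeeds with constant probability in $\mathcal O(\sqrt{N/M})$ iterations for every configuration. This guarantee is lost when $M=2^{n-o(n)}$.

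Two cases remain open. For $\alpha<(\sqrt5-1)/2$, we have determined the worst case of the overlap and of the ratio $t_*/t_0$, but only bounded that of $p_*$. The dense range $M>N/n^4$ is not covered by our estimates.
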